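\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{condition}[theorem]{Condition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Conv}{\mathop{\mbox{\Large$\ast$}}\displaylimits}
\newcommand{\mm}{\mathbf{m}}

\begin{document}

\title{A short proof of the local CLT for convolution equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the pointwise error bound of Avena, Bolthausen and Ritzmann in the central limit theorem for convolution equations of lace expansion type. We expand the solution in a geometric series around a Gaussian and bound each term directly. The proof needs only part of the original hypotheses. It also identifies a boundary term which is missing from the original statement. This term cannot be dropped in general, but the original bound absorbs it in the application to weakly self-avoiding walks.
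\end{abstract}

\section{Introduction}

\subsection{The convolution equations}

For $t>0$, denote by $\phi_t$ the density of the normal law $N(0,tI_d)$ on $\mathbb{R}^d$. Put $\phi=\phi_1$, and let $\phi_0=\delta_0$ be the unit mass at the origin. Given radial integrable functions $B_1,B_2,\dots$ and a small $\lambda>0$, consider
\begin{equation}\label{eq:C}
C_0=\delta_0,\qquad C_n=C_{n-1}*\phi+\lambda\sum_{m=1}^n c_mB_m*C_{n-m},\quad n\ge1,
\end{equation}
where $c_n=\int C_n$. With $b_m=\int B_m$, integration gives
\begin{equation}\label{eq:c}
c_0=1,\qquad c_n=c_{n-1}+\lambda\sum_{m=1}^n c_mb_mc_{n-m},\quad n\ge1.
\end{equation}
Both systems have exactly one solution when $\lambda\sup_m|b_m|<1$.

The lace expansion for weakly self-avoiding walks leads to equations of this form. Avena, Bolthausen and Ritzmann \cite{ABR} compared $C_n/c_n$ pointwise with a normal density, and our purpose is to prove their main theorem more simply. Statement numbers from \cite{ABR} refer to the arXiv version.

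\subsection{Main result}

The hypotheses are those of \cite[Condition 1.1]{ABR}.

\begin{condition}[Decay of the kernels]\label{cond}
We have $|B_m|\le\Gamma_m$, where $B_m$ and $\Gamma_m>0$ are radial, continuous, integrable, and vanish at infinity. With $\gamma_m^{(j)}=\int|y|^{2j}\Gamma_m(y)\,dy$ and $\gamma_m=\gamma_m^{(0)}$, the following hold.
\begin{enumerate}
\item[B1] $\Gamma_s*\Gamma_{n-s}\le\chi_n(s)\Gamma_n$ for $1\le s<n$, where $\chi_n(s)=\chi_n(n-s)>0$ and
$\sum_{s=1}^{n-1}\min(s,n-s)\chi_n(s)\le K_1$.
\item[B2] $\Gamma_s\le K_2\Gamma_{2t}$ for $t\le s\le2t$.
\item[B3] For $m\in\mathbb{N}$, real $t\ge m$, and $j=0,1,2$,
\[
\int\phi_t(x-y)|y|^{2j}\Gamma_m(y)\,dy\le K_3\gamma_m^{(j)}\phi_{t+m}(x).
\]
\item[B4] Each $\gamma_m^{(j)}$, $j=0,1,2$, is non-increasing in $m$, and the sums $K_4=\sum_m m\gamma_m$, $K_5=\sum_m\gamma_m^{(1)}$, $K_6=\sum_m m^{-1}\gamma_m^{(2)}$ are finite.
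\end{enumerate}
\end{condition}

For small $\lambda$ there is a unique $\mu>0$ for which $a_n=\mu^{-n}c_n$ has a finite positive limit; see Proposition \ref{prop}. The diffusion constant is
\begin{equation}\label{eq:delta}
\delta=\frac{\mu^{-1}+\lambda\sum_{m}a_m\overline b_m}{\mu^{-1}+\lambda\sum_m ma_mb_m},\qquad\text{where }\ \overline b_m=\frac1d\int|y|^2B_m(y)\,dy.
\end{equation}
Fix $\varepsilon>0$ and write $\psi_t=\phi_{t\delta(1+\varepsilon)}$ for $t\ge0$. The error bound of \cite{ABR} is
\[
f_n=\sum_{s=1}^{[n/2]}s\,\psi_s*\Gamma_{n-s}+\overline\zeta_n\psi_n,
\]
where
\[
\overline\zeta_n=\frac1{n^2}\sum_{j=1}^n\Big(1+\sum_{i=0}^2\sum_{m=1}^jm^{2-i}\gamma_m^{(i)}\Big)+\frac1n\sum_{j=1}^n\sum_{m\ge j}\big(\gamma_m^{(1)}+m\gamma_m\big).
\]
When \eqref{eq:C} is iterated, the part of $C_n/c_n$ that contains no factor $\phi$ is
\[
R_n=\frac1{c_n}\sum_{k=1}^n\lambda^k\sum_{m_1+\dots+m_k=n}(c_{m_1}B_{m_1})*\dots*(c_{m_k}B_{m_k}).
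\]
The letter $L$ stands for positive constants, changing from line to line, that depend only on $d,\varepsilon,K_1,K_3,K_4$.

\begin{theorem}[Local CLT]\label{thm}
Under Condition \ref{cond} there is $\lambda_0=\lambda_0(d,\varepsilon,K_1,K_3,K_4)>0$ such that, for $\lambda\le\lambda_0$ and $n\ge1$, pointwise on $\mathbb{R}^d$,
\begin{equation}\label{eq:sharp}
|C_n/c_n-\phi_{n\delta}-R_n|\le L\lambda f_n,\qquad |R_n|\le L\lambda\Gamma_n.
\end{equation}
In particular,
\begin{equation}\label{eq:main}
|C_n/c_n-\phi_{n\delta}|\le L\lambda\,(\Gamma_n+f_n).
\end{equation}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item[a)] Theorem 1.2 of \cite{ABR} is printed as
\begin{equation}\label{eq:printed}
|C_n/c_n-\phi_{n\delta}|\le L\lambda f_n.
\end{equation}
This omits the endpoint $s=0$ of the sum in $f_n$. Indeed, summing the estimate for $\Delta^{(2)}_{n,j}$ in \cite[Section 2.3.1]{ABR} over $j$ gives the weights $s+1$, $s\ge0$, and hence the right side of \eqref{eq:main}. Section \ref{sec:counter} shows that \eqref{eq:printed} can fail under Condition \ref{cond}. By \eqref{eq:sharp}, it holds for a given sequence $(B_m)$ if and only if $|R_n|\le L\lambda f_n$. So Theorem \ref{thm} gives the printed bound in every case where that bound is true. This includes both majorants used in \cite{ABR}; see Section \ref{sec:examples}.

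\item[b)] We use only B1, B3 and $K_4<\infty$. The proof in \cite{ABR} also relies on $\sum_n\overline\zeta_n/n<\infty$, which does not follow from Condition \ref{cond}. For instance, $\Gamma_n=(n\log(n+1))^{-2}\phi_{n/2}$ is admissible, and $\overline\zeta_n$ is then at least of order $1/\log n$. Our proof covers such cases.
\end{enumerate}
\end{remark}

\subsection{Related literature and structure of the paper}

The lace expansion is due to Brydges and Spencer \cite{BS}. An inductive analysis of it in Fourier space was developed in \cite{HHS,HS}. Pointwise bounds of the present type were first obtained by Bolthausen and Ritzmann \cite{BR}, and then in \cite{ABR}, by a contraction in a Banach space of sequences of functions. The later simplifications \cite{BHK,Sl,LS,Liu} concern the Green function, in which $n$ has been summed out, and they do not give bounds at fixed $n$.

The proof in \cite{ABR} needs a rate of convergence for $a_n$, estimates on a two-parameter family of error kernels, and a four-part convolution inequality for $f_n$ which makes the operator a contraction. None of these is needed here. We write the error as a finite series whose $k$-th term has $k$ factors of mass zero and one Gaussian factor. Its coefficients grow like $(n/k)^k$. We cut the Gaussian into $k$ pieces and let each piece smooth one of the other factors. This cancels the growth and leaves $(L\lambda)^k$.

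Several ingredients are borrowed. The normalization by $\mu^n$, the formula for $\delta$, and the fourth-order Taylor estimate with its rescaled use of B3 come from \cite{BR,ABR}. So does the idea of finding $(a_n)$ as a fixed point, which we shorten with the classical tail-sum form of the renewal equation \cite{EFP}. Expansions in powers of the difference from a Gaussian go back to Bergstr\"om \cite{Be}, and a Neumann series around the random walk Green function is used in \cite{BHK}. Cutting a heat kernel into $k$ pieces is a standard device for analytic semigroups. What we add is the term-by-term estimate of the space-time series in Section \ref{sec:proof}.

Section \ref{sec:two} contains the whole proof of Theorem \ref{thm}. Section \ref{sec:three} discusses the boundary term and is not used in the proof.

\section{Proof of the local CLT}\label{sec:two}

We treat the constants $c_n$ in Section \ref{sec:const}. In Section \ref{sec:proof} we deduce the theorem from a smoothing lemma, which is proved in Section \ref{sec:lemma}. For any sequence $(g_n)$ we write $g(z)$ for the formal power series $\sum_ng_nz^n$.

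\subsection{The normalizing constants}\label{sec:const}

\begin{proposition}\label{prop}
If $\lambda K_4\le1/5$, there is $\mu>0$ such that $a_n=\mu^{-n}c_n$ has the following properties.
\begin{enumerate}
\item[a)] $1/2\le a_n\le3/2$ and $\sum_{n\ge0}|a_n-a_{n-1}|\le2$, where $a_{-1}=0$.
\item[b)] The numbers $p_m=\mu^{-1}1_{\{m=1\}}+\lambda a_mb_m$, $m\ge1$, sum to $1$, and $a(z)=(1-p(z))^{-1}$.
\end{enumerate}
\end{proposition}

By a), $a_n$ has a finite positive limit, and this determines $\mu$.

\begin{proof}
For $a\in\ell^\infty(\mathbb{N}_0)$ and $j\ge1$, let $q_j=\lambda\sum_{m>j}a_mb_m$. This is linear in $a$, and $\sum_j|q_j|\le\|a\|_\infty/5$. Hence the map
\[
a\longmapsto\Big(1-\sum_{j=1}^nq_ja_{n-j}\Big)_{n\ge0}
\]
preserves the ball $\|a-1\|_\infty\le1/2$ and has Lipschitz constant at most $3/5$ there. Let $a$ be its fixed point, and define $\mu^{-1}=1-\lambda\sum_ma_mb_m\in[7/10,13/10]$. Then $\sum_mp_m=1$.

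With $q_0=1$ we have $q_j=\sum_{m>j}p_m$ for all $j\ge0$, so $(1-z)q(z)=1-p(z)$. The fixed point equation reads $q(z)a(z)=(1-z)^{-1}$. Thus $a(z)=(1-p(z))^{-1}$, which says that $\mu^na_n$ solves \eqref{eq:c} and therefore equals $c_n$. Finally, the coefficients of $(1-z)a(z)=1/q(z)$ have $\ell^1$-norm at most $(1-3/10)^{-1}\le2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm}}\label{sec:proof}

We begin with three consequences of Condition \ref{cond}. First, B1 gives $\sum_ss(n-s)\Gamma_s*\Gamma_{n-s}\le K_1n\Gamma_n$ and $\sum_s\Gamma_s*\Gamma_{n-s}\le K_1\Gamma_n$. By induction on $k$,
\begin{equation}\label{eq:alg}
\sum_{m_1+\dots+m_k=n}\ \Conv_{i=1}^k m_i^j\,\Gamma_{m_i}\le K_1^{k-1}n^j\,\Gamma_n,\qquad j=0,1.
\end{equation}
Second, Jensen's inequality and B3 give
\begin{equation}\label{eq:mom}
\gamma_m^{(j)}\le\int|x|^{2j}(\phi_m*\Gamma_m)(x)\,dx\le Lm^j\gamma_m,\qquad j=0,1,2.
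\end{equation}
Hence $|\delta-1|\le L\lambda$, and we take $\lambda$ so small that $1/2\le\delta\le2$ and $(1+\varepsilon/2)\delta\ge1$. Third, since
\begin{equation}\label{eq:comp}
\phi_v\le(v'/v)^{d/2}\phi_{v'}\qquad(0<v\le v'),
\end{equation}
B3 implies
\begin{equation}\label{eq:absorb}
\psi_t*\Gamma_m\le L\gamma_m\psi_{t+m}\qquad(t\ge m).
\end{equation}

\paragraph{The expansion.}
Put
\[
A_n=\mu^{-n}C_n,\qquad P_m=\mu^{-1}1_{\{m=1\}}\phi+\lambda a_mB_m,\qquad E_n=a_n\phi_{n\delta},\qquad W_m=P_m-p_m\phi_{m\delta}.
\]
We multiply coefficients of power series by convolution. Then \eqref{eq:C} says that $A(z)=(1-P(z))^{-1}$. Proposition \ref{prop}\,b) and the semigroup property give $E(z)=(1-\sum_mp_m\phi_{m\delta}z^m)^{-1}$. Therefore
\[
A(z)=\big(E(z)^{-1}-W(z)\big)^{-1}=\sum_{k\ge0}W(z)^kE(z)^{k+1}.
\]
For $\mm\in\mathbb{N}^k$ write $|\mm|=m_1+\dots+m_k$. Taking the coefficient of $z^n$, we obtain
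\begin{equation}\label{eq:series}
A_n-a_n\phi_{n\delta}=\sum_{k=1}^nS_k,\qquad S_k=\sum_{\mm\in\mathbb{N}^k,\ |\mm|\le n}u_{n-|\mm|}\ \phi_{(n-|\mm|)\delta}*\Conv_{i=1}^kW_{m_i},
\end{equation}
where $u(z)=a(z)^{k+1}$.

From now on the constants $L$ are also independent of $k$, and factors such as $k$ and $2^k$ are absorbed into $L^k$. Proposition \ref{prop}\,a) and the identity $(1-z)u(z)=[(1-z)a(z)]\,a(z)^k$ give
\[
0\le u_s\le2^{k+1}\binom{s+k}{k},\qquad|u_s-u_{s-1}|\le2^{k+1}\binom{s+k-1}{k-1}.
\]
As $(1+s/k)\binom{s+k-1}{k-1}=\binom{s+k}k\le e^k(1+s/k)^k$, it follows that
\begin{equation}\label{eq:u}
u_s\le L^k(1+s/k)^k,\qquad|u_s-u_{s-1}|\le L^k(1+s/k)^{k-1}.
\end{equation}

Each $W_m$ is radial and has integral zero. Moreover, \eqref{eq:delta} says exactly that the numbers $w_m=d^{-1}\int|y|^2W_m(y)\,dy$ satisfy
\begin{equation}\label{eq:w}
\sum_{m\ge1}w_m=0.
\end{equation}
We also write
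\[
W_m=\lambda a_mB_m+G_m,\qquad G_m=\mu^{-1}1_{\{m=1\}}(\phi-\phi_\delta)-\lambda a_mb_m\phi_{m\delta},
\]
and set $\eta_m=\gamma_m+1_{\{m=1\}}$ and $\dot\phi_t=\partial_t\phi_t$. The next lemma describes a single factor of \eqref{eq:series}.

\begin{lemma}[Smoothing]\label{lem}
Let $m\in\mathbb{N}$.
\begin{enumerate}
\item[a)] $|G_m|\le L\lambda\eta_m\psi_m$ and $|w_m|\le L\lambda m\eta_m$.
\item[b)] For real $\tau\ge2m$ we have $|\dot\phi_{\tau\delta}|\le L\tau^{-1}\psi_\tau$, and $F_m=W_m*\phi_{(\tau-m)\delta}$ satisfies
\[
|F_m-w_m\dot\phi_{\tau\delta}|\le L\lambda m^2\eta_m\tau^{-2}\psi_\tau,\qquad|F_m|\le L\lambda m\eta_m\tau^{-1}\psi_\tau.
\]
\item[c)] For real $t\ge0$,
\[
(1+t)\,|W_m*\phi_{t\delta}|\le L\lambda\min(m,1+t)\,(\Gamma_m+\eta_m\psi_m)*\psi_t.
\]
\end{enumerate}
\end{lemma}

Fix $1\le k\le n$ and put $\tau=n/k$. Errors will be measured by
\[
r(\tau)=\sum_{m\ge1}m\eta_m\min(1,m/\tau).
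\]
We have $r(\tau)\le\sum_mm\eta_m=1+K_4$. Exchanging the order of summation in the last term of $\overline\zeta_n$ shows that $r(n)\le\overline\zeta_n$, and so $r(\tau)\le k\overline\zeta_n$. Call $\mm$ \emph{short} if all $m_i\le\tau/2$, and \emph{long} otherwise.

\paragraph{Short tuples.}
Give the $i$-th factor the piece $\phi_{(\tau-m_i)\delta}$ of the Gaussian. The short tuples then contribute to $S_k$ exactly
\[
u_n\Big(\sum_{m\le\tau/2}F_m\Big)^{*k}+\sum_{\mm\text{ short}}(u_{n-|\mm|}-u_n)\Conv_{i=1}^kF_{m_i}.
\]
By Lemma \ref{lem}\,a) and b),
\[
\sum_{m\le\tau/2}|F_m|\le\frac{L\lambda}\tau\psi_\tau,\qquad
\sum_{m\le\tau/2}m|F_m|\le L\lambda r(\tau)\psi_\tau,\qquad
\Big|\sum_{m\le\tau/2}F_m\Big|\le\frac{L\lambda r(\tau)}\tau\psi_\tau.
\]
The last bound uses \eqref{eq:w}, in the form $|\sum_{m\le\tau/2}w_m|=|\sum_{m>\tau/2}w_m|\le L\lambda r(\tau)$. By \eqref{eq:u}, $u_n\le L^k\tau^k$ and $|u_{n-|\mm|}-u_n|\le L^k\tau^{k-1}(m_1+\dots+m_k)$. The powers of $\tau$ cancel, and $\psi_\tau^{*k}=\psi_n$. So the contribution is bounded in absolute value by
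\[
(L\lambda)^k\big(r(\tau)^k+k\,r(\tau)\big)\psi_n\le(L\lambda)^k\,\overline\zeta_n\psi_n.
\]

\paragraph{Long tuples.}
Put $s=n-|\mm|$, and give every factor the piece $\phi_{t\delta}$ with $t=s/k$. By \eqref{eq:u} and Lemma \ref{lem}\,c), the summand in \eqref{eq:series} is bounded in absolute value by
\[
(L\lambda)^k\,\psi_s*\Conv_{i=1}^k\min(m_i,1+t)\,(\Gamma_{m_i}+\eta_{m_i}\psi_{m_i}).
\]
For one index with $m_i>n/(2k)$, bound the minimum by $1+s\le2km_i(s+1)/n$. For the other indices, bound it by $m_i$. Multiplying out gives the bound $(L\lambda)^k\sum_{I\subset\{1,\dots,k\}}M(\mm,I)$, where
\[
M(\mm,I)=\frac{s+1}n\Big(\prod_{i\notin I}m_i\eta_{m_i}\Big)\,\psi_{n-\ell}*\Conv_{i\in I}m_i\Gamma_{m_i},\qquad\ell=\sum_{i\in I}m_i.
\]
There are $2^k$ sets $I$. We fix one of them and sum over long $\mm$, in three ranges of $\ell$.

\emph{(i) $\ell\le n/2$.} Here $m_i\le n-\ell$ for $i\in I$, so \eqref{eq:absorb} absorbs the factors $\Gamma_{m_i}$ one after another. Since $s+1\le n$, we get $M(\mm,I)\le L^k\psi_n\prod_{i=1}^km_i\eta_{m_i}$. Some $m_i$ exceeds $\tau/2$, so the sum is at most $L^kr(\tau)\psi_n\le L^k\overline\zeta_n\psi_n$.

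\emph{(ii) $n/2<\ell<n$.} Use $(s+1)/n\le2(n-\ell)/\ell$. Sum over $(m_i)_{i\notin I}$ freely, and over $(m_i)_{i\in I}$ with $\ell$ fixed by \eqref{eq:alg}. The result is at most
\[
L^k\sum_{n/2<\ell<n}(n-\ell)\,\psi_{n-\ell}*\Gamma_\ell\le L^kf_n.
\]

\emph{(iii) $\ell=n$.} This means $s=0$ and $I=\{1,\dots,k\}$. We keep these terms exactly. For $s=0$ the summand in \eqref{eq:series} is $W_{m_1}*\dots*W_{m_k}$, and we insert $W_m=\lambda a_mB_m+G_m$ before taking absolute values. By Lemma \ref{lem}\,a) and $\prod_im_i\ge n/k$, the product with factors $B$ at the positions in $I$ and factors $G$ elsewhere is bounded by $(L\lambda)^kM(\mm,I)$. So the products containing a factor $G$ are covered by (i) and (ii). The remaining ones add up to
\[
R_{n,k}=\sum_{|\mm|=n}\ \Conv_{i=1}^k\lambda a_{m_i}B_{m_i},
\]
and $|R_{n,k}|\le(L\lambda)^k\Gamma_n$ by \eqref{eq:alg}.

\paragraph{Conclusion.}
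We have shown that $|S_k-R_{n,k}|\le(L\lambda)^kf_n$. Note that $\sum_kR_{n,k}=a_nR_n$ and $A_n/a_n=C_n/c_n$. For $L\lambda\le1/2$, summing over $k$ and dividing by $a_n\ge1/2$ gives \eqref{eq:sharp}.\qed

\subsection{Proof of Lemma \ref{lem}}\label{sec:lemma}

A derivative of order $j$ of $\phi_v$ equals $v^{-j/2}\phi_v(x)$ times a polynomial in $x/\sqrt v$, and a fixed relative increase of the variance absorbs any polynomial. Hence, for $0\le j\le4$ and $t>0$,
\begin{equation}\label{eq:der}
(1+|x|^4/t^2)\,|\nabla^j\phi_v(x)|\le Lt^{-j/2}\psi_t(x)\qquad\text{if }\ \delta t/2\le v\le(1+\varepsilon/2)\delta t.
\end{equation}
Since $\dot\phi_v=\frac12\Delta\phi_v$, this bounds the first two time derivatives as well. In particular, $|\dot\phi_{\tau\delta}|\le L\tau^{-1}\psi_\tau$.

\medskip\noindent a) From $\phi-\phi_\delta=\int_\delta^1\dot\phi_v\,dv$, $|\delta-1|\le L\lambda$ and \eqref{eq:der}, we get
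\begin{equation}\label{eq:G}
(1+|y|^4/m^2)\,|G_m(y)|\le L\lambda\eta_m\psi_m(y).
\end{equation}
Together with \eqref{eq:mom}, this also gives the bound on $w_m$.

\medskip\noindent b) Let $t=\tau-m$, so that $t\ge m$ and $t\ge\tau/2$. Expand $\phi_{t\delta}(x-y)$ to third order in $y$ and integrate against $W_m(y)$. As $W_m$ is radial with integral zero, only the second-order term survives, and it equals $\frac12w_m\Delta\phi_{t\delta}=w_m\dot\phi_{t\delta}$. By \eqref{eq:der} and \eqref{eq:G}, the remainder satisfies
\[
|F_m-w_m\dot\phi_{t\delta}|(x)\le\frac{L\lambda}{\tau^2}\int_0^1\!\!\int\psi_t(x-\theta y)\big(|y|^4\Gamma_m(y)+m^2\eta_m\psi_m(y)\big)\,dy\,d\theta.
\]
Write $\sigma=\delta(1+\varepsilon)\ge1$. Then $\psi_t(x-\theta y)=\theta^{-d}\phi_{\sigma t/\theta^2}(x/\theta-y)$ and $\sigma t/\theta^2\ge m$. By B3, the inner integral is therefore at most
\[
K_3\gamma_m^{(2)}\phi_{\sigma t+\theta^2m}(x)+m^2\eta_m\psi_{t+\theta^2m}(x)\le Lm^2\eta_m\psi_\tau(x),
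\]
where we used \eqref{eq:mom} and \eqref{eq:comp}. Also $|\dot\phi_{t\delta}-\dot\phi_{\tau\delta}|\le Lm\tau^{-2}\psi_\tau$ by \eqref{eq:der}. With the bound on $w_m$ from a), this proves the first estimate on $F_m$. The second follows from the first, since $m\le\tau$.

\medskip\noindent c) If $t\ge m$, apply the second estimate on $F_m$ with $\tau=t+m\ge1+t$. If $t<m$, then $1+t\le2\min(m,1+t)$, and it suffices to use $|W_m|\le L\lambda(\Gamma_m+\eta_m\psi_m)$ and $\phi_{t\delta}\le L\psi_t$.\qed

\section{The boundary term in examples}\label{sec:three}

In this section, constants may also depend on the example.

\subsection{Gaussian majorants and weakly self-avoiding walks}\label{sec:examples}

If $\Gamma_n\le Lf_n$, then \eqref{eq:main} is the printed bound \eqref{eq:printed}. For $\Gamma_n=n^{-a}\phi_{n/2}$ with $a>2$, this holds because $\Gamma_n\le Ln^{-1}\psi_n$ and $\overline\zeta_n\ge1/n$.

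For weakly self-avoiding walks in dimension $d\ge5$, the majorant in \cite{ABR} is
\[
\Gamma_n=Kn^{-d/2}\sum_{j=1}^nj^{1-d/2}\phi_{2j/5},
\]
with $K$ depending only on $d$. By \eqref{eq:comp}, $\Gamma_1\le L\psi_1\le Lf_1$, and $\phi_{2j/5}\le L\psi_1*\phi_{2j'/5}$ with $j'=\max(j-1,1)$. Hence $\Gamma_n\le L\psi_1*\Gamma_{n-1}\le Lf_n$ for $n\ge2$. Thus Theorem \ref{thm} supplies, unchanged, the estimate on which the application in \cite[Section 3]{ABR} rests.

\subsection{The term cannot be omitted in general}\label{sec:counter}

Choose a radial continuous $H\ge0$, vanishing at infinity, with $H(x)=1/j$ whenever $|x|=j\in\mathbb{N}$. Let it be supported on shells around these spheres that are so thin that $(1+|y|^4)e^{|y|^2}H(y)$ belongs to $L^1\cap L^2$. Set
\[
B_n=\Gamma_n=n^{-3}\big(\phi_{n/2}+n^{-d/2}H\big).
\]
From $|x-y|^2/(2t)+|y|^2\ge|x|^2/(2t+1)$ we obtain
\begin{equation}\label{eq:H}
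\phi_t*\big((1+|\cdot|^4)H\big)\le L\phi_{t+1/2}\quad(t\ge1/2),\qquad H*H\le L\phi_1.
\end{equation}
With \eqref{eq:comp}, this gives $\Gamma_m*\Gamma_n\le L(mn)^{-3}\phi_{(m+n)/2}$. So B1 holds with $\chi_n(s)=L\min(s,n-s)^{-3}$. Condition B2 follows from \eqref{eq:comp}. Each $\gamma_m^{(j)}$ is a positive linear combination of $m^{j-3}$ and $m^{-3-d/2}$, which gives B4. Finally, B3 follows from \eqref{eq:H} and $|y|^{2j}\phi_{m/2}\le Lm^j\phi_m$.

For small $\lambda$, all terms in \eqref{eq:C} are nonnegative. Hence
\[
C_n(x)/c_n\ge\lambda B_n(x)\ge\lambda n^{-3-d/2}/j\qquad\text{for }|x|=j.
\]
On the other hand, for fixed $n$, both $\phi_{n\delta}$ and $f_n$ have Gaussian decay in $x$, the latter by \eqref{eq:H}. Letting $j\to\infty$ shows that \eqref{eq:printed} fails for every $n\ge1$ and every small $\lambda>0$, whatever constant $L$ is chosen.

\end{document}
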